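\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{{\cal H}_S}
\newcommand{\Ho}{{\cal H}_1}
\newcommand{\cN}{{\cal N}}
\newcommand{\sS}{{\sf S}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}

\title{THE STOCHASTIC GOLDEN RULE AT ARBITRARY COUPLING:\\
STRONG CONVERGENCE IN THE LOW DENSITY LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in the low density limit, the joint unitary evolution of an $N$-level system and a
Bose gas converges strongly, for all rescaled times, to the solution of a quantum stochastic
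equation driven by a quantum Poisson process. The one-particle interaction may be any self-adjoint
trace class operator. We assume no smallness of the coupling, no decay of correlations and no
spectral property of the interacting Hamiltonian. For a general system with pure point spectrum,
weak convergence always holds, and strong convergence holds exactly when the scattering operator
is isometric. After subtraction of the mean field the result extends to potentials of order
$|x|^{-\alpha}$, $\alpha>(d+1)/2$, in dimension $d\ge3$. Both this exponent and the trace class
are optimal. The quantum Langevin equation and the master equation follow.
\end{abstract}

\noindent{\it Keywords}: low density limit, quantum Poisson process, trace class scattering,
quantum Langevin equation

\section{Introduction}

A small quantum system in a gas of fugacity $\xi$ undergoes a bounded mean number of collisions in
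a time of order $1/\xi$. The low density limit (LDL) is the limit $\xi\to0$ on this time scale.
Frigerio and Maassen~\cite{FM} conjectured that the limiting evolution of system and gas solves a
quantum stochastic differential equation (QSDE)~\cite{HP} driven by a quantum Poisson process.
Collisions in this regime are rare but not weak, so the conjecture should hold whatever the
strength of the interaction.

D\"umcke~\cite{Du} obtained the limit of the reduced dynamics from a perturbation series for the
BBGKY hierarchy. Accardi and Lu~\cite{AL1,AL2}, and Rudnicki, Alicki and Sadowski~\cite{RAS},
proved convergence of matrix elements of the evolution operator between collective vectors. These
proofs sum the iterated series, which calls for integrable correlations and a small coupling.
Strong convergence of a full evolution was proved for the weak coupling limit by Derezi\'nski and
De Roeck~\cite{DD1}. Their result covers linear noises only, and in~\cite{DD2} they expect an
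extension to quadratic noises, of which the Poisson process is an example.

Accardi, Pechen and Volovich~\cite{APV1,APV} replaced the summation by a stochastic golden rule,
based on the white noise method of~\cite{ALV}. They considered the interaction
\begin{equation}\label{sep}
 V=D\otimes A^+(g_0)A(g_1)+D^*\otimes A^+(g_1)A(g_0).
\end{equation}
The main theorem of~\cite{APV} gives the normally ordered form of the limiting equation. It
assumes that $g_0$ and $g_1$ have disjoint energy supports, and that certain operators
$1+T_0$, $1+T_1$ are inverted by a convergent Neumann series, whose convergence is left open. The
limit is taken in the sense of correlators. Pechen~\cite{Pe} removed the support condition and
expressed the equation through the one-particle scattering operator, again at the level of
correlators and assuming that the corresponding inverses exist.

Here we remove all these assumptions and prove convergence of the evolution operator itself. The
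proof uses no series. It rests on two observations. First, the evolution commutes with the
commutant of the field algebra, and this gives a bound on the one-particle correlations, in
operator norm, on the whole kinetic time interval. Second, on average in time, a particle that has
not yet reached the system is unaffected by the interacting dynamics. This follows from
Rosenblum's lemma, the basic tool of trace class scattering theory~\cite[Sec.~XI.3]{RS}, and needs
no rate of decay.

We obtain the following results.

(i) For trace class interactions, including~(\ref{sep}) with arbitrary $D,g_0,g_1$, the evolution
converges weakly to the solution of the QSDE~(\ref{qsde}). It converges strongly if and only if the
scattering operator is isometric (Theorem~\ref{main}). This is automatic for an $N$-level system,
and also for a confined particle when the free Hamiltonians are bounded below
(Lemma~\ref{wave}). Bound states, embedded eigenvalues and singular continuous spectrum of the
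interacting one-particle Hamiltonian are allowed.

(ii) The same holds for bounded potentials of order $|x|^{-\alpha}$ with $\alpha>(d+1)/2$ and
$d\ge3$, which is the whole range of finite total cross sections (Theorem~\ref{pot}). For
$\alpha\le d$ the mean field may be infinite and is subtracted.

(iii) When the scattering operator is unitary, the Heisenberg evolution converges strongly to the
Langevin flow, so all multi-time correlations of the system converge (Theorem~\ref{lang}).

(iv) For an $N$-level system the operators $1+T_0$, $1+T_1$ of~\cite{APV} are invertible at almost
every energy, at any coupling, and our equation has the coefficients found there (Appendix~A).

(v) The trace class, the exponent $(d+1)/2$ and the isometry condition cannot be improved or
dropped (Theorem~\ref{sharp}).

Sections~2 and~3 contain the model and the energy representation. In section~4 we identify the
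space of the gas with the master space. In section~5 we build the limiting equation from
scattering data. Section~6 contains the estimates on the microscopic dynamics, and section~7 the
main theorem. The Langevin equation is derived in section~8, and the range of validity is
determined in section~9.

\section{The Model}

All Hilbert spaces are separable, and scalar products are linear in the second argument. The trace
norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

The system has Hilbert space $\HS$ and Hamiltonian $H_S=\sum_k\ep_kP_k$, with distinct eigenvalues
$\ep_k$ of arbitrary multiplicity. One gas particle has Hilbert space $\Ho$ and a self-adjoint
Hamiltonian $H_1$ with absolutely continuous spectrum. We put $S_t=e^{itH_1}$ and let $\chi_n$ be
the spectral projection of $H_1$ for $[-n,n]$. The gas starts in the gauge invariant quasi-free
state with
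\[
 \varphi^{(\xi)}(A^+(f)A(g))=\ip{g}{\xi L^2(1-\xi L^2)^{-1}f},
\]
where $L\ge0$ is bounded and commutes with $S_t$. The Gibbs state corresponds to
$L=e^{-\beta H_1/2}$. We fix $\la_0>0$ with $\la_0\|L\|<1$ and write
\[
 \la=\sqrt\xi\le\la_0,\qquad c=(1-\la^2L^2)^{-1/2},\qquad s=\la cL .
\]

The interaction is a finite sum $V=\sum_jD_j\otimes d\Gamma(v_j)$, with bounded self-adjoint
operators $D_j$ and $v_j$. On $\HS\otimes\Ho$ we set
\[
 h_0=H_S\otimes1+1\otimes H_1,\qquad V_1=\sum_jD_j\otimes v_j,\qquad h=h_0+V_1 .
\]
For a fixed operator $X$ on this space, or on one of its factors, $X(t)=e^{ith_0}Xe^{-ith_0}$ is its
free evolution.

\medskip\noindent{\bf Condition A.} The operators $v_jL$ and $v_j\chi_n$ are trace class for all
$j,n$.

\medskip\noindent This holds whenever the $v_j$ are trace class. Taking real and imaginary parts of
$D$ and $\kb{g_0}{g_1}$, we see that it holds for~(\ref{sep}) with every bounded $D$ and all
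$g_0,g_1\in\Ho$. To include slowly decaying potentials we work under a weaker condition.

\medskip\noindent{\bf Condition B.} The operators $v_jL$ are Hilbert--Schmidt. There are orthogonal
projections $\Pi_n\uparrow1$, commuting with $S_t$ and $L$, with the following property. If
$L_n=\Pi_nL$ and $\pi_n=\Pi_n\chi_n$, then $v_jL_n$ and $v_j\pi_n$ are trace class, and
\[
 \delta_n:=\sup_{0\le\la\le\la_0}\sum_{i,j}\int_{\mathbb R}
 \|v_iS_rc^2L^2(1-\Pi_n)v_j\|_1\,dr
\]
is finite and tends to zero.

\medskip\noindent Condition A is the case $\Pi_n=1$, $\delta_n=0$. We assume Condition B in
sections 2--8.

We use the Fock--anti-Fock representation~\cite{AW} on
${\cal F}=\Gamma(\Ho)\otimes\Gamma(\overline{\Ho})$, with vacuum $\Phi$. Let $p^+,p$ and $q^+,q$ be
the creation and annihilation operators of the two factors. Thus $p^+(g)$ and $q(g)$ are linear in
$g$, and
\[
 [p(f),p^+(g)]=[q(g),q^+(f)]=\ip fg,\qquad A^+(g)=p^+(cg)+q(sg).
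\]
The state $\varphi^{(\xi)}$ is the expectation in $\Phi$. For an orthonormal basis $(e_m)$, a
Hilbert--Schmidt operator $X$ and a bounded operator $y$, put
\begin{gather*}
 B^+(X)=\sum_mp^+(Xe_m)q^+(e_m),\\
 N_p(y)=\sum_mp^+(ye_m)p(e_m),\qquad N_q(y)=\sum_mq^+(e_m)q(ye_m),
\end{gather*}
and let $B(X)$ be the adjoint of $B^+(X)$. For self-adjoint $v$ the operator $d\Gamma(v)$ is
represented by $N(v)+\Tr(svs)$, where
\[
 N(v)=N_p(cvc)+N_q(svs)+B^+(cvs)+B(cvs).
\]
The evolution operator in the interaction representation therefore solves
\begin{equation}\label{schr}
 i\partial_tU(t)=V(t)U(t),\quad U(0)=1,\qquad
 V(t)=\sum_jD_j(t)\otimes N(v_j(t))+\la^2M_\la(t).
\end{equation}
Under Condition A we take $M_\la=\sum_j\Tr(cLv_jLc)D_j$, and (\ref{schr}) is the exact dynamics,
with no term omitted. Under Condition B this mean field may be infinite. We then let $M_\la$ be any
bounded self-adjoint operators on $\HS$ that converge in norm as $\la\to0$, for instance
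$M_\la=0$. In both cases $M=\lim M_\la$.

Let $\cN=1+N_p(1)+N_q(1)$ and ${\cal D}=\bigcap_k{\rm Dom}\,\cN^k\subset\HS\otimes{\cal F}$. The
operator $V(t)$ is symmetric on $\cal D$, changes $\cN$ by $0$ or $\pm2$, and satisfies
$\|V(t)\Psi\|\le C\|\cN\Psi\|$. By Gronwall's inequality the propagators $U_m$ of its compressions
to $\{\cN\le m\}$ obey $\|\cN^kU_m(t)\Psi\|\le e^{C_k|t|}\|\cN^k\Psi\|$, uniformly in $m$, as do
their adjoints. By Duhamel's formula they converge. The limit is the unique unitary solution
of~(\ref{schr}), and $U(t)$ and $U(t)^*$ preserve $\cal D$. All computations below take place on
$\cal D$.

The canonical commutation relations give
\begin{equation}\label{comm}
 [N(v),p^+(g)]=A^+(vcg),\qquad [N(v),q(g)]=-A^+(vsg).
\end{equation}
Hence $q(g)+\la p^+(Lg)$ commutes with $V(t)$, and so
\begin{equation}\label{commutant}
 [U(t),\,q(g)+\la p^+(Lg)]=0 .
\end{equation}

\section{Energy Representation}

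Diagonalize $H_1$ by writing $\Ho=\int^\oplus{\mathfrak k}_E\,dE$. We call $g$ a {\it test vector}
if $\|g(E)\|$ is essentially bounded and $g=\pi_ng$ for some $n$. Test vectors form a dense
subspace, which is stable under multiplication by bounded functions of $E$. For a test vector $g$
and any $f\in\Ho$, Plancherel's theorem gives Rosenblum's inequality
\begin{equation}\label{ros}
 \int|\ip f{S_tg}|^2dt=2\pi\int|\ip{f(E)}{g(E)}|^2dE\le C_g^2\|f\|^2 .
\end{equation}
Its dual form is $\|\int\phi(t)S_tg\,dt\|\le C_g\|\phi\|_{L^2}$.

A bounded operator $Z$ on $\Ho$ has {\it frequency} $\om$ if $S_tZS_t^*=e^{i\om t}Z$. It is then
given by a field of operators $Z(E):{\mathfrak k}_E\to{\mathfrak k}_{E+\om}$. For frequency zero we
define the trace per unit time
\[
 \tau(Z)=\frac1{2\pi}\int\Tr Z(E)\,dE .
\]

\begin{lemma}\label{shell}
Let $X$ be trace class. Suppose that $\int_{-a}^aS_tXS_t^*dt$ converges weakly, as $a\to\infty$, to
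a bounded operator $Y$ of frequency zero. Then $\int\|Y(E)\|_1dE<\infty$ and $\tau(Y)=\Tr X$.
\end{lemma}

\begin{proof}
Write $X=\sum_m\mu_m\kb{x_m}{y_m}$ with unit vectors and $\sum\mu_m<\infty$. Between test vectors
the time integral and the sum converge absolutely, by~(\ref{ros}). Plancherel's theorem then gives
$Y(E)=2\pi\sum_m\mu_m\kb{x_m(E)}{y_m(E)}$ almost everywhere. Both claims follow.
\end{proof}

\section{The Master Space and the Collective Vectors}

Let $\Omega$ be the countable group generated by the Bohr frequencies $\ep_k-\ep_m$. Let $K_\om$ be
the Hilbert space of fields of Hilbert--Schmidt operators
$Z(E):{\mathfrak k}_E\to{\mathfrak k}_{E+\om}$ with scalar product $\tau(Z^*Z')$. Following
\cite{APV}, we take as master space
\[
 {\cal F}_0=\Gamma(L^2({\mathbb R}_+,{\cal K})),\qquad {\cal K}=\bigoplus_{\om\in\Omega}K_\om .
\]
Its exponential vectors are denoted by $e(F)$.

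Let $f,g$ be test vectors and $\om\in\Omega$. By~(\ref{ros}) the weak integral
$Z=\int e^{-i\om r}\kb{S_rf}{S_rg}\,dr$ is a bounded operator of frequency $\om$. Its field
$Z(E)=2\pi\kb{f(E+\om)}{g(E)}$ belongs to $K_\om$, and such fields are total in $K_\om$. For
$\phi\in C_c(0,\infty)$ put
\begin{equation}\label{test}
 F(\sigma)=\phi(\sigma)Z,\qquad F_\la=\int\phi(\la^2r)e^{-i\om r}\kb{S_rf}{S_rg}\,dr .
\end{equation}
A {\it test function} is a finite sum of such $F$, and $F_\la$ is the corresponding sum. Test
functions are dense in $L^2({\mathbb R}_+,{\cal K})$. We regard $F(\sigma)$ both as an element of
$\cal K$ and as a bounded operator on $\Ho$. The operator $\la B^+(F_\la)$ is a smeared rescaled
field of~\cite{APV}. As in~\cite{RAS}, we use the collective squeezed vectors
\[
 e_\la(F)=\exp(\la B^+(F_\la))\Phi .
\]

\begin{lemma}\label{coll}
Let $F,G$ be test functions, and let $\la\to0$.

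{\rm(a)} $\|F_\la\|$ is bounded. The operators $S_t^*(F_\la-F(\la^2t))S_t$ and their adjoints tend
strongly to zero, uniformly in $t$.

{\rm(b)} $\ip{e_\la(F)}{e_\la(G)}\to\ip{e(F)}{e(G)}$, and $\|\cN^ke_\la(F)\|$ is bounded for each
$k$.

{\rm(c)} There are unitary operators $J_\la:{\cal F}_0\to{\cal F}$ such that
$\|J_\la e(F)-e_\la(F)\|\to0$ for every test function $F$.
\end{lemma}

\begin{proof}
(a) It is enough to treat one term~(\ref{test}). By~(\ref{ros}),
$\|F_\la\|\le C_fC_g\|\phi\|_\infty$ and
\[
 \|S_t^*(F_\la-F(\la^2t))S_tx\|^2\le
 C_f^2\int|\phi(\la^2t+\la^2r)-\phi(\la^2t)|^2\,|\ip{S_rg}x|^2dr .
\]
Use the uniform continuity of $\phi$ and dominated convergence. For the adjoints, exchange $f$ and
$g$.

(b) For single terms, with primes marking the data of $G$,
\[
 \la^2\Tr F_\la^*G_\la=\int dr\,e^{-i\om'r}\ip f{S_rf'}\ip{S_rg'}g
 \int d\sigma\,\overline{\phi(\sigma)}\phi'(\sigma+\la^2r)e^{i(\om-\om')\sigma/\la^2}.
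\]
The product of the two scalar products is integrable by~(\ref{ros}). By the Riemann--Lebesgue lemma
and Plancherel's theorem, the limit is $\ip FG$. In particular $\la\|F_\la\|_2$ is bounded, while
$\|\la F_\la\|\to0$. If $\cal F$ is identified with the Hilbert--Schmidt operators on
$\Gamma(\Ho)$, then $e_\la(F)=\Gamma(\la F_\la)$. Thus this vector exists for small $\la$, and
\[
 \ip{e_\la(F)}{e_\la(G)}=\det(1-\la^2F_\la^*G_\la)^{-1}\longrightarrow e^{\ip FG}.
\]
The bound on the moments follows from $2^{(\cN-1)/2}e_\la(F)=e_\la(2F)$.

(c) Choose a dense sequence of distinct test functions $F^1,F^2,\dots$ The vectors $e(F^i)$ are
linearly independent. By (b), so are $e_\la(F^i)$, $i\le m(\la)$, for some $m(\la)\to\infty$. Let
$J_\la$ be any unitary that maps the Gram--Schmidt orthonormalization of the first $m(\la)$ vectors
$e(F^i)$ to that of the vectors $e_\la(F^i)$. The Gram matrices converge, so the claim holds for
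each $F^i$. For any test function $F$, part (b) then gives
$\limsup\|J_\la e(F)-e_\la(F)\|\le2\|e(F)-e(F^i)\|$ for all $i$.
\end{proof}

Two families as in (c) differ by operators that tend strongly to zero. Our results therefore do not
depend on the choice of $J_\la$.

The commutation relations give
\begin{equation}\label{ann}
 q(g)e_\la(F)=\la p^+(F_\la g)e_\la(F),\qquad p(f)e_\la(F)=\la q^+(F_\la^*f)e_\la(F).
\end{equation}
On $e_\la(F)$, therefore, $N_p(y)$ acts as $\la B^+(yF_\la)$, $N_q(y)$ acts as $\la B^+(F_\la y)$,
and $B(X)$ acts as $\la\Tr(X^*F_\la)+\la^2B^+(F_\la X^*F_\la)$. Adding the four terms of $N(v)$, we
get
\begin{equation}\label{Ne}
\begin{split}
 N(v_j(t))e_\la(F)&=\bigl[\la^2\Tr(Lcv_j(t)cF_\la)+\la B^+(Y_j)\bigr]e_\la(F),\\
 Y_j&=(1+\la^2F_\la L)\,c\,v_j(t)\,c\,(F_\la+L).
\end{split}
\end{equation}
Since $F_\la=\pi_nF_\la\pi_n$ for some $n$, the trace and $\|Y_j\|_2$ are bounded uniformly in $\la$
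and $t$.

\section{Scattering Theory and the Limiting Equation}

For $u\in\HS$ let $|u\rangle$ be the map $f\mapsto u\otimes f$, and let $\langle u|$ be its adjoint.
The partial trace is defined by $\ip u{(\Tr_1X)u'}=\Tr\langle u|X|u'\rangle$. With the sign
convention of~\cite{APV}, put
\[
 W_\ell=e^{-i\ell h}e^{i\ell h_0},\qquad
 \Omega_\pm=\mathop{\text{s-lim}}_{\ell\to\pm\infty}W_\ell,\qquad
 T=V_1\Omega_+,\qquad \sS=\Omega_-^*\Omega_+ .
\]

\begin{lemma}\label{wave}
The operators $\Omega_\pm$ exist. The contraction $\sS$ is unitary if Condition A holds and either
$\dim\HS<\infty$, or $H_S$ has compact resolvent and $H_S$, $H_1$ are bounded below.
\end{lemma}

\begin{proof}
Pearson's theorem~\cite[Thm.~XI.7]{RS} states that $e^{itA}Je^{-itA_0}$ has strong limits on the
absolutely continuous subspace of $A_0$ if $J$ is bounded and $AJ-JA_0$ is trace class. For
$H_Su=\ep u$ we apply it with $A=h$, $A_0=H_1+\ep$ and $J=|u\rangle\pi_n$. Here
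$AJ-JA_0=\sum_j|D_ju\rangle v_j\pi_n$. The ranges of these $J$ are total, so $\Omega_\pm$ exist.

In the two cases listed, $V_11_I(h_0)$ is trace class for every bounded interval $I$, and $h$ and
$h_0$ have the same domain. Birman's theorem~\cite[Thm.~XI.10]{RS} says that under these conditions
the range of each wave operator is the absolutely continuous subspace of $h$.
\end{proof}

The operator $e^{ith_0}e^{-ith}\Omega_+$ has weak limits $\sS$ and $1$ at $t=+\infty$ and
$t=-\infty$, and its derivative is $-iT(t)$. Hence $\sS-1=-i\int T(t)dt$ as a weak improper
integral. Let $u,u'$ be eigenvectors of $H_S$ with eigenvalues $\ep,\ep'$. Let $Z,Z'$ be bounded
operators of frequencies $\om,\om'$, with all $Z^*v_j$ trace class. Lemma~\ref{shell} gives
\begin{equation}\label{ST}
 \tau\bigl(Z^*\langle u|\sS-1|u'\rangle Z'\bigr)=-i\Tr\bigl(Z^*\langle u|T|u'\rangle Z'\bigr)
 \qquad\text{if }\ep+\om=\ep'+\om'.
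\end{equation}

Since $\sS$ commutes with $h_0$, it is given by contractions $\sS(E)$ on the spaces
${\mathfrak g}_E=\bigoplus_kP_k\HS\otimes{\mathfrak k}_{E-\ep_k}$. Decompose
\[
 \HS\otimes{\cal K}=\bigoplus_{\nu\in\ep_1+\Omega}{\cal G}_\nu,\qquad
 {\cal G}_\nu=\bigoplus_kP_k\HS\otimes K_{\nu-\ep_k}.
\]
The elements of ${\cal G}_\nu$ are the square integrable fields of Hilbert--Schmidt operators
${\mathfrak k}_E\to{\mathfrak g}_{E+\nu}$. Let $\bS$ act on ${\cal G}_\nu$ as left multiplication by
$\sS(E+\nu)$. If ${\mathfrak g}_E\ne0$, then ${\mathfrak k}_{E-\nu}\ne0$ for some $\nu=\ep_k$.
Therefore $\bS$ is isometric, or unitary, exactly when $\sS$ is. For $H_Su=\ep u$ define the fields
\[
 (\bL_+u)(E)=(\sS(E+\ep)-1)|u\rangle L(E),\qquad
 (\bL_-u)(E)=(\sS(E+\ep)^*-1)|u\rangle L(E).
\]
Let $\bL_{\pm,n}u$ be the same fields with $L_n$ in place of $L$. Finally put
\[
 M^{(n)}=M-\sum_j\Tr(L_nv_jL_n)D_j,\qquad
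 \Gamma_n=i\sum_kP_k\bigl(M^{(n)}+\Tr_1(L_nTL_n)\bigr)P_k .
\]

\begin{lemma}\label{coef}
The operators $\Gamma_n$ converge in norm to an operator $\Gamma$. The maps $\bL_\pm$ extend to
bounded operators $\HS\to\HS\otimes{\cal K}$, and $\bL_{\pm,n}\to\bL_\pm$ strongly. If $\sS$ is
isometric, then
\begin{equation}\label{hp}
 \bS^*\bS=1,\qquad \bL_-=-\bS^*\bL_+,\qquad \bL_+^*\bL_+=\Gamma+\Gamma^*.
\end{equation}
\end{lemma}

\begin{proof}
The bracket in $\Gamma_n$ equals $M+\Tr_1(L_nV_1(\Omega_+-1)L_n)$. The difference of the brackets
for $n'$ and $n$ has matrix elements
\[
 \lim_{\ell\to\infty}\sum_j\Tr\bigl(\langle D_ju|W_\ell-1|u'\rangle L^2(\Pi_{n'}-\Pi_n)v_j\bigr).
\]
Since $W_\ell-1=-i\int_0^\ell e^{-irh}V_1e^{irh_0}dr$, their modulus is at most
$C(\delta_n+\delta_{n'})\|u\|\|u'\|$. So $\Gamma_n$ converges.

We have $(\sS-1)^*(\sS-1)\le2-\sS-\sS^*$, with equality if $\sS$ is isometric. The same inequality
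holds with $\sS^*$ in place of $\sS$. For an eigenvector $u$, formula~(\ref{ST}) with $Z=Z'=L_n$
gives
\[
 \|\bL_{\pm,n}u\|^2\le-2\,{\rm Re}\,\tau(L_n\langle u|\sS-1|u\rangle L_n)
 =2\,{\rm Re}\,\ip u{\Gamma_nu}.
\]
By monotone convergence, $\bL_\pm u\in{\cal G}_\ep$, $\bL_{\pm,n}u\to\bL_\pm u$ and
$\|\bL_\pm u\|^2\le2\,{\rm Re}\,\ip u{\Gamma u}$. If $\sS$ is isometric, equality holds for
$\bL_+$. Different eigenspaces have orthogonal images, and $\Gamma$ commutes with the $P_k$. This
proves boundedness and the last identity in~(\ref{hp}). The middle one follows from
$\sS^*(\sS-1)=1-\sS^*$.
\end{proof}

Under Condition A we have $M^{(n)}=0$, so
\begin{equation}\label{drift}
 \Gamma=i\sum_kP_k\Tr_1(LTL)P_k ,
\end{equation}
which is the drift found in~\cite{APV}.

Let $\Lambda_t$, $B_t^+$, $B_t$ be the gauge, creation and annihilation processes on ${\cal F}_0$.
The limiting equation is
\begin{equation}\label{qsde}
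 dU_t=\bigl[(\bS-1)\,d\Lambda_t+\bL_+\,dB_t^++\bL_-^*\,dB_t-\Gamma\,dt\bigr]U_t,\qquad U_0=1.
\end{equation}
We use the following standard facts on equations with bounded coefficients~\cite{HP,LW}.
Equation~(\ref{qsde}) has a solution on the exponential domain. This solution is determined by the
requirement that $\psi(t)=\langle e(F)|U_t(u'\otimes e(G))\in\HS$ satisfy
\begin{equation}\label{ode}
 \dot\psi={\cal A}(F(t),G(t))\psi,\qquad\psi(0)=e^{\ip FG}u',
\end{equation}
where, for $Z,Z'\in\cal K$,
\[
 {\cal A}(Z,Z')=\langle Z|\bS-1|Z'\rangle+\langle Z|\bL_++\bL_-^*|Z'\rangle-\Gamma .
\]
The solution is isometric if and only if~(\ref{hp}) holds. It is unitary if, in addition, $\bS$ is
unitary.

\section{The Stochastic Golden Rule}

Fix $t_0>0$, test functions $F,G$ and a unit vector $u'\in\HS$. In this section $\la$ is small,
$0\le t\le t_0/\la^2$, and $n$ is so large that $\pi_n$ fixes all test vectors occurring in $F$ and
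$G$. Constants $C$ do not depend on $\la$, $t$, $n$ or $\ell$. Constants $C_n$ may depend on $n$.

To a vector $\Psi\in\cal D$ we associate three linear maps $\Ho\to\HS\otimes\cal F$:
\[
 \bp[\Psi]g=p^+(g)\Psi,\qquad \bq[\Psi]g=q(g)\Psi,\qquad {\bf a}[\Psi]g=A^+(g)\Psi .
\]
The norms $\|\bp[\Psi]\|$, $\|\bq[\Psi]\|_2$ and $\|{\bf a}[\Psi]\|$ are at most
$C\|\cN^{1/2}\Psi\|$. By the definition of $B^+$,
\begin{equation}\label{pair}
 \ip{B^+(Y)\Psi'}{\Psi}=\Tr\bigl(\bp[\Psi']^*\,\bq[\Psi]\,Y^*\bigr).
\end{equation}
Put
\[
 \Psi_t=U(t)(u'\otimes e_\la(G)),\qquad \Delta_t=U(t)\bp[\Psi_0]-\bp[\Psi_t].
\]
Thus $\Delta_tg=[U(t),p^+(g)]\Psi_0$ measures the effect of the interaction on one added particle.
Differentiating $U(t)^*\Delta_t$ and using~(\ref{comm}), we find
\begin{equation}\label{duh}
 \Delta_t=-i\sum_j\int_0^tU(t)U(r)^*D_j(r)\,{\bf a}[\Psi_r]\,v_j(r)c\,dr .
\end{equation}
From~(\ref{commutant}) and~(\ref{ann}) we obtain the exact identity
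\begin{equation}\label{hole}
 \bq[\Psi_t]=\la\bigl(\Delta_tL+U(t)\bp[\Psi_0]G_\la\bigr).
\end{equation}
The factor $\la$ here is what gives control up to times of order $\la^{-2}$.

\begin{lemma}\label{apriori}
One has $\|\cN^{1/2}\Psi_t\|+\|\Delta_t\|\le C$, $\|\bq[\Psi_t]\|\le C\la$ and
\[
 \|\bq[\Psi_t](L-L_n)c\,v_j(t)\|_1\le C\la\delta_n .
\]
\end{lemma}

\begin{proof}
Let $\nu(t)=\sup_{r\le t}\|\cN^{1/2}\Psi_r\|$. Then $\|\Delta_t\|\le C\nu(t)$, and (\ref{hole})
gives $\|\bq[\Psi_t]\|\le C\la\nu(t)$. Since $G_\la(1-\Pi_n)=0$, it also gives
$\bq[\Psi_t](L-L_n)=\la\Delta_tL^2(1-\Pi_n)$. By~(\ref{duh}),
\begin{align*}
 \|\bq[\Psi_t](L-L_n)cv_j(t)\|_1
 &\le C\la\nu(t)\sum_i\int_0^t\|v_iS_{t-r}c^2L^2(1-\Pi_n)v_j\|_1dr\\
 &\le C\la\nu(t)\delta_n .
\end{align*}
It remains to bound $\nu$. Use the last estimate for one fixed $n$, together with
$\|L_nv_j\|_1<\infty$. This gives $\|\bq[\Psi_t]Lcv_j(t)\|_1\le C\la\nu(t)$. Only the terms $B^+$
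and $B$ in $V(t)$ change $\cN$. So, by~(\ref{pair}) and $s=\la cL$,
\[
 \Bigl|\frac d{dt}\ip{\Psi_t}{\cN\Psi_t}\Bigr|
 \le4\sum_j\bigl|\ip{B^+(cv_j(t)s)D_j(t)\Psi_t}{\Psi_t}\bigr|\le C\la^2\nu(t)^2 .
\]
Gronwall's inequality and Lemma~\ref{coll}(b) give $\nu(t)\le C$.
\end{proof}

A particle with initial wave function $S_{t+\ell}g$ reaches the system near time $t+\ell$. The next
lemma says that at time $t$ it has not yet interacted. It takes the place of the time consecutive
principle of~\cite{ALV}.

\begin{lemma}\label{causal}
For every $g\in\Ho$,
\[
 \lim_{\ell\to\infty}\limsup_{\la\to0}\ \la^2\int_0^{t_0/\la^2}\|\Delta_tS_{t+\ell}g\|^2dt=0 .
\]
\end{lemma}

\begin{proof}
Since $\|\Delta_t\|\le C$, we may assume that $g=\pi_ng$ is a test vector. The operators
$R_{j,r}=S_r^*\Delta_r^*D_j(r){\bf a}[\Psi_r]S_r$ on $\Ho$ are uniformly bounded by
Lemma~\ref{apriori}. Using~(\ref{duh}) to differentiate $\|\Delta_rS_{t+\ell}g\|^2$ in $r$, we get
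\[
 \|\Delta_tS_{t+\ell}g\|^2\le2\sum_j\int_0^t
 \bigl|\ip{S_{t+\ell-r}g}{R_{j,r}v_jc\,S_{t+\ell-r}g}\bigr|\,dr .
\]
The operator $R_{j,r}$ does not depend on $t$. We integrate over $t$ at fixed $r$, with the new
variable $a=t+\ell-r\ge\ell$. The average in the statement is then at most
\[
 2t_0\sum_j\sup_r\int_\ell^\infty\bigl|\ip{S_ag}{R_{j,r}v_j\pi_nc\,S_ag}\bigr|\,da .
\]
Write $v_j\pi_n=\sum_m\mu_m\kb{x_m}{y_m}$ with unit vectors and $\sum\mu_m<\infty$. Apply the Schwarz
inequality to each term, and apply~(\ref{ros}) to the vectors $R_{j,r}x_m$ and $(c-1)y_m$. The last
integral is then at most
\[
 C\sum_m\mu_m\Bigl[\Bigl(\int_\ell^\infty|\ip{y_m}{S_ag}|^2da\Bigr)^{1/2}+\la^2\Bigr].
\]
By~(\ref{ros}) and dominated convergence this tends to zero as $\la\to0$ and $\ell\to\infty$.
\end{proof}

Define $I:\HS\otimes\Ho\to\HS\otimes\cal F$ by $I(u\otimes f)=u\otimes p^+(f)e_\la(F)$, and put
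\[
 \psi_t=\langle e_\la(F)|\Psi_t\in\HS,\qquad Q_t=I^*U(t)\bp[\Psi_0]:\ \Ho\to\HS\otimes\Ho .
\]
The norms of $I$, $\psi_t$ and $Q_t$ are at most $C$, by Lemma~\ref{coll}(b). The commutation
relations give
\[
 \ip{I(u\otimes f)}{p^+(g)\Psi_t}=\ip fg\ip u{\psi_t}+\ip{u\otimes p^+(f)p(g)e_\la(F)}{\Psi_t}.
\]
By~(\ref{ann}), $\|\cN^{1/2}p(g)e_\la(F)\|\le C\la\|g\|$. Hence
\begin{equation}\label{Ip}
 \bigl\|I^*\bp[\Psi_t]-|\psi_t\rangle\bigr\|\le C\la .
\end{equation}

\begin{lemma}\label{eqpsi}
Let $\Xi_\la=(G_\la+L_n)(F_\la+L_n)^*$. For every unit vector $u\in\HS$,
\[
 i\la^{-2}\ip u{\dot\psi_t}=\ip u{M^{(n)}(t)\psi_t}
 +\sum_j\Tr\bigl(\langle D_j(t)u|Q_t\Xi_\la v_j(t)\bigr)+\eta ,
\]
where $|\eta|\le C\delta_n+C_n\la+C\|M_\la-M\|$. In particular $\|\dot\psi_t\|\le C\la^2$.
\end{lemma}

\begin{proof}
We have $i\ip u{\dot\psi_t}=\ip{V(t)(u\otimes e_\la(F))}{\Psi_t}$. Put $u_j=D_j(t)u$.
By~(\ref{Ne}) and~(\ref{pair}), the left side in the statement equals
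\[
 \ip u{M_\la(t)\psi_t}+\sum_j\Tr(F_\la^*cv_j(t)cL)\ip{u_j}{\psi_t}
 +\sum_j\Tr\bigl(\langle u_j|\la^{-1}I^*\bq[\Psi_t]Y_j^*\bigr),
\]
with $Y_j^*=(F_\la^*+L)cv_j(t)c(1+\la^2LF_\la^*)$. By Lemma~\ref{apriori}, replacing $F_\la^*+L$ by
$F_\la^*+L_n$ costs at most $C\delta_n$. The operators $\pi_nv_j$ and $L_nv_j$ are trace class, and
$c$ commutes with $\pi_n$ and $L_n$. We may therefore replace $c$ and $1+\la^2LF_\la^*$ by $1$ in
both sums, at a cost $C_n\la^2$. By~(\ref{hole}) and~(\ref{Ip}),
\[
 \bigl\|\la^{-1}I^*\bq[\Psi_t]-Q_t(G_\la+L)+|\psi_t\rangle L\bigr\|\le C\la .
\]
Also $L(F_\la^*+L_n)=L_n(F_\la^*+L_n)$. Up to the stated errors, the $j$th term of the last sum is
thus
\[
 \Tr\bigl(\langle u_j|Q_t\Xi_\la v_j(t)\bigr)-\Tr\bigl(L_n(F_\la^*+L_n)v_j(t)\bigr)\ip{u_j}{\psi_t}.
\]
The part containing $L_nF_\la^*$ cancels the first sum, and the part containing $L_n^2$ turns $M$
into $M^{(n)}$. The last claim follows by fixing $n$.
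\end{proof}

To close this equation we must express $Q_t$ through $\psi_t$. This is the step at which
\cite{APV} uses the Neumann series. Here the unitary operator $W_\ell$ appears in its place.

\begin{lemma}\label{rule}
Let ${\cal E}_t=Q_t-W_\ell(t)|\psi_t\rangle$. Then $\|{\cal E}_t\|\le C$, and for every $g\in\Ho$,
\[
 \lim_{\ell\to\infty}\limsup_{\la\to0}\ \la^2\int_0^{t_0/\la^2}\|{\cal E}_tS_tg\|\,dt=0 .
\]
\end{lemma}

\begin{proof}
For $v=v_j(t)$, relation~(\ref{comm}) gives
\[
 N(v)p^+(f)e_\la(F)=A^+(vcf)e_\la(F)+p^+(f)N(v)e_\la(F).
\]
The first term differs from $p^+(vf)e_\la(F)$ by at most $C\la\|f\|$. The second has norm at most
$C\la\|f\|$, by~(\ref{Ne}) and Lemma~\ref{coll}(b). Hence $\|V(t)I-IV_1(t)\|\le C\la$, and so
$\|i\dot Q_t-V_1(t)Q_t\|\le C\la$. The propagator of $V_1(\cdot)$ from $t-\ell$ to $t$ is
$e^{ith_0}e^{-i\ell h}e^{-i(t-\ell)h_0}=W_\ell(t)$. For $t\ge\ell$ it follows that
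\[
 \|Q_t-W_\ell(t)Q_{t-\ell}\|\le C\la\ell .
\]
Now $Q_{t-\ell}=I^*\Delta_{t-\ell}+I^*\bp[\Psi_{t-\ell}]$, and
$\|\psi_t-\psi_{t-\ell}\|\le C\la^2\ell$. With~(\ref{Ip}) this yields
\[
 \|{\cal E}_tS_tg\|\le C\|\Delta_{t-\ell}S_tg\|+C\la(1+\ell)\|g\| .
\]
Apply Lemma~\ref{causal} and the Schwarz inequality. The interval $t\le\ell$ contributes at most
$C\la^2\ell\|g\|$.
\end{proof}

\section{Convergence to the Normally Ordered Equation}

\begin{theorem}\label{main}
Assume Condition A or, more generally, Condition B. Let $U(t)$ be the evolution~(\ref{schr}) and
$U_t$ the solution of~(\ref{qsde}).

{\rm(a)} The operators $U_t$ are contractions, and $J_\la^*U(t/\la^2)J_\la\to U_t$ weakly as
$\la\to0$, uniformly for $t$ in bounded subsets of ${\mathbb R}_+$.

{\rm(b)} The scattering operator $\sS$ is isometric if and only if
\begin{equation}\label{strong}
 \lim_{\la\to0}\ \sup_{0\le t\le t_0}\bigl\|U(t/\la^2)J_\la\Psi-J_\la U_t\Psi\bigr\|=0
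\end{equation}
for all $t_0<\infty$ and all $\Psi\in\HS\otimes{\cal F}_0$. If $\sS$ is unitary, so is $U_t$.

{\rm(c)} In particular, $U_t$ is unitary and~(\ref{strong}) holds in both cases of
Lemma~\ref{wave}. For an $N$-level system this covers the interaction~(\ref{sep}) with every $D$ and
all $g_0,g_1\in\Ho$.
\end{theorem}

\begin{proof}
(a) We keep the notation of section~6 and put $\psi^\la(\sigma)=\psi_{\sigma/\la^2}$. By
Lemma~\ref{eqpsi} these functions are uniformly bounded and uniformly Lipschitz on $[0,t_0]$. Every
sequence $\la\to0$ therefore has a subsequence along which $\psi^\la$ converges weakly, uniformly in
$\sigma$, to a Lipschitz function $\psi^0$. By Lemma~\ref{coll}(b), $\psi^0(0)=e^{\ip FG}u'$. We show
that $\psi^0$ solves~(\ref{ode}).

Fix $n$ and let $\Xi(\sigma)=(G(\sigma)+L_n)(F(\sigma)+L_n)^*$. The operators
\[
 S_t^*(F(\la^2t)+L_n)^*S_tv_j\qquad\text{and}\qquad S_t^*\Xi(\la^2t)S_tv_j
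\]
are linear combinations, with bounded coefficients, of finitely many fixed trace class operators.
If a bounded family tends strongly to zero, its product with a fixed trace class operator on the
right tends to zero in trace norm. We apply this with Lemma~\ref{coll}(a), first to
$F_\la^*=F_\la^*\pi_n$ and then to $G_\la$, and get
\[
 \sup_t\|(\Xi_\la-\Xi(\la^2t))v_j(t)\|_1\longrightarrow0 .
\]
So $\Xi_\la$ may be replaced by $\Xi(\la^2t)$ in Lemma~\ref{eqpsi}. Next, for a fixed trace class
operator $X=\sum_m\mu_m\kb{x_m}{y_m}$, with unit vectors $x_m,y_m$,
\[
 \bigl|\Tr\bigl(\langle D_j(t)u|{\cal E}_tS_tXS_t^*\bigr)\bigr|\le C\sum_m\mu_m\|{\cal E}_tS_tx_m\| .
\]
By Lemma~\ref{rule} and dominated convergence in $m$, the time average of the right side vanishes
as $\la\to0$ and then $\ell\to\infty$. So $Q_t$ may be replaced by $W_\ell(t)|\psi_t\rangle$ under
the time integral. For $\sigma_1\le t_0$ we obtain
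\begin{multline}\label{integ}
 \limsup_{\ell\to\infty}\limsup_{\la\to0}\Bigl|\ip u{\psi^\la(\sigma_1)-\psi^\la(0)}\\
 +i\int_0^{\sigma_1}\ip u{H_{n,\ell}(\sigma,\sigma/\la^2)\psi^\la(\sigma)}\,d\sigma\Bigr|\le C\delta_n,
\end{multline}
where
\[
 H_{n,\ell}(\sigma,t)=M^{(n)}(t)+\Tr_1\bigl[(F(\sigma)+L_n)^*V_1(t)W_\ell(t)(G(\sigma)+L_n)\bigr].
\]

Expand $F(\sigma)+L_n$ and $G(\sigma)+L_n$ in fixed operators $Z$, $Z'$ of definite frequencies
$\om$, $\om'$. Then $H_{n,\ell}$ is a finite sum of terms $\phi(\sigma)e^{i(\om-\om')t}R(t)$ with
$\phi$ continuous. Here $R=\Tr_1(Z^*V_1W_\ell Z')$, or else $R=M^{(n)}$ and $\om=\om'=0$. Let
$H_Su=\ep u$. Then
\[
 e^{i(\om-\om')t}\ip u{R(t)\psi^\la(\sigma)}
 =\sum_me^{i(\ep+\om-\ep_m-\om')t}\ip{P_mR^*u}{\psi^\la(\sigma)},
\]
and the series converges uniformly in $\la$, $\sigma$ and $t$. We now take three limits
in~(\ref{integ}).

First let $\la\to0$ along the subsequence. We may replace $\psi^\la$ by $\psi^0$ in each term. By the
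Riemann--Lebesgue lemma only the term with $\ep_m+\om'=\ep+\om$ survives, if there is one.

Then let $\ell\to\infty$. Since $Z^*v_j$ is trace class, $\Tr_1(Z^*V_1W_\ell Z')$ converges weakly
and boundedly to $\Tr_1(Z^*TZ')$. By~(\ref{ST}), the sum of the surviving terms, multiplied by $-i$,
becomes $\ip u{{\cal A}_n(F(\sigma),G(\sigma))\psi^0(\sigma)}$. Here ${\cal A}_n$ is $\cal A$ with
$\bL_{\pm,n}$ and $\Gamma_n$ in place of $\bL_\pm$ and $\Gamma$.

Finally let $n\to\infty$. Lemma~\ref{coef} gives
\[
 \ip u{\psi^0(\sigma_1)-\psi^0(0)}=\int_0^{\sigma_1}\ip u{{\cal A}(F(\sigma),G(\sigma))\psi^0(\sigma)}\,d\sigma .
\]
Eigenvectors are total, so $\psi^0$ is the unique solution of~(\ref{ode}). Hence the whole family
converges:
\[
 \ip{u\otimes e_\la(F)}{U(t/\la^2)(u'\otimes e_\la(G))}\longrightarrow
 \ip{u\otimes e(F)}{U_t(u'\otimes e(G))},
\]
uniformly on $[0,t_0]$. The operators $J_\la^*U(t/\la^2)J_\la$ are unitary, so (a) follows from
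Lemma~\ref{coll}(c) and density.

(b) If $\sS$ is isometric, then $U_t$ is isometric by~(\ref{hp}). Being weakly continuous, it is
then strongly continuous. The square of the norm in~(\ref{strong}) equals
\[
 2\|\Psi\|^2-2\,{\rm Re}\,\ip{U_t\Psi}{J_\la^*U(t/\la^2)J_\la\Psi}.
\]
This tends to zero uniformly, by (a) and the compactness of $\{U_t\Psi:t\le t_0\}$. Conversely,
(\ref{strong}) implies that $U_t$ is isometric. Then $\bS$ is isometric, and hence so is $\sS$. If
$\sS$ is unitary, so are $\bS$ and $U_t$.

(c) Combine (b) with Lemma~\ref{wave}.
\end{proof}

Taking $F=G=0$ gives $\varphi^{(\xi)}(U(t/\xi))\to e^{-\Gamma t}$ weakly. Under Condition A the drift
$\Gamma$ is given by~(\ref{drift}).

\section{The Langevin Equation}

\begin{theorem}\label{lang}
Assume Condition B and let $\sS$ be unitary. For a bounded operator $X$ on $\HS$ put
$j_t(X)=U_t^*XU_t$ and $j_t^\la(X)=U(t/\la^2)^*XU(t/\la^2)$. Then
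$J_\la^*j_t^\la(X)J_\la\to j_t(X)$ strongly, and
\begin{align*}
 dj_t(X)={}&j_t(\bS^*X\bS-X)\,d\Lambda_t+j_t\bigl(\bS^*(X\bL_+-\bL_+X)\bigr)dB_t^+\\
 &+j_t\bigl((\bL_+^*X-X\bL_+^*)\bS\bigr)dB_t+j_t(\Theta_0(X))\,dt ,
\end{align*}
with the Lindblad generator
\[
 \Theta_0(X)=\bL_+^*X\bL_+-\tfrac12\{\bL_+^*\bL_+,X\}+i[H_{\rm eff},X],\qquad
 H_{\rm eff}=\frac{\Gamma-\Gamma^*}{2i}.
\]
For every density matrix $\rho_S$ and all times $t_1,\dots,t_m\ge0$, in any order,
\[
 \rho_S\otimes\varphi^{(\xi)}\bigl(j^\la_{t_1}(X_1)\cdots j^\la_{t_m}(X_m)\bigr)\longrightarrow
 \Tr\bigl(\rho_S\langle e(0)|j_{t_1}(X_1)\cdots j_{t_m}(X_m)|e(0)\rangle\bigr).
\]
The reduced density matrix at time $t/\xi$, in the interaction representation, converges in trace
norm to the image of $\rho_S$ under the predual of $e^{t\Theta_0}$, uniformly for bounded $t$.
\end{theorem}

\begin{proof}
If unitaries converge strongly to a unitary, so do their adjoints. Products of bounded strongly
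convergent families converge strongly. Together with $\|J_\la e(0)-\Phi\|\to0$, this gives the first
two limits. The equation for $j_t$ follows from the quantum It\^o formula, (\ref{qsde})
and~(\ref{hp}), and its vacuum average gives $e^{t\Theta_0}$. By~(\ref{strong}),
$U(t/\la^2)(u\otimes\Phi)$ is close in norm to $J_\la U_t(u\otimes e(0))$. The unitary $J_\la$ does
not change the partial trace over the reservoir. This proves the last claim for pure states, and
the general case follows by summation.
\end{proof}

\section{The Range of Validity}

In Theorem~\ref{pot} and Theorem~\ref{sharp}(a) we take $\Ho=L^2({\mathbb R}^d)$ with $d\ge3$,
$H_1=-\nabla^2$ and $L=e^{-\beta H_1/2}$. We enumerate an orthonormal basis of spherical harmonics and
let $\Pi_n$ be the projection onto the first $n$ partial waves. We write
$\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{pot}
Let the $v_j$ be real potentials with $|v_j(x)|\le C\langle x\rangle^{-\alpha}$ and
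$\alpha>(d+1)/2$. Then Condition B holds, and Condition A holds if $\alpha>d$. If $\dim\HS<\infty$,
then $\sS$ is unitary, so that (\ref{strong}) and Theorem~\ref{lang} apply.
\end{theorem}

\begin{proof}
It suffices to check the conditions for $v_j=w:=\langle x\rangle^{-\alpha}$, which commutes with
$\Pi_n$. Since $w\in L^2$, the operator $wL$ is Hilbert--Schmidt.

On a partial wave, $H_1$ is diagonalized by a Hankel transform, whose kernel is bounded. For
$\alpha>1$ and $\int_0^\infty|f(k^2)|^2dk<\infty$, the operator $\Pi_nw^{1/2}f(H_1)$ is therefore
Hilbert--Schmidt. Write
\[
 wL_n=\bigl[\Pi_nw^{1/2}(1+H_1)^{-1}\bigr]\bigl[(1+H_1)w^{1/2}L^{1/2}w^{-1/2}\bigr]
 \bigl[\Pi_nw^{1/2}L^{1/2}\bigr].
\]
The middle factor is bounded, since its kernel is dominated by a Gaussian in the difference of the
variables. So $wL_n$ and $w\pi_n=wL_nL^{-1}\chi_n$ are trace class for every $\alpha>1$.

For an integer $l\ge2$, the operator $S_rL^{l-1}$ is a convolution. Its kernel has $L^2$ norm at most
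$C$ and supremum at most $C|r|^{-d/2}$, uniformly in $l$. Let $\theta_b$ be the indicator of
$\{2^b\le\langle x\rangle<2^{b+1}\}$, $b=0,1,\dots$ For a unit cube $Q$ with centre $y$,
\begin{align*}
 \|1_QS_rL^l\theta_b\|_1&\le\|1_QL\langle x-y\rangle^d\|_2\,
 \|\langle x-y\rangle^{-d}S_rL^{l-1}\theta_b\|_2\\
 &\le C\min\{1,(2^b/|r|)^{d/2}\}.
\end{align*}
As $d\ge3$, the integral over $r$ is at most $C2^b$. For $a\le b$ we cover the support of
$\theta_a$ by $C2^{ad}$ cubes, and for $a>b$ we take adjoints. This gives
\[
 \int\|wS_rL^lw\|_1dr\le C\sum_{0\le a\le b}2^{a(d-\alpha)}2^{b(1-\alpha)},
\]
which is finite for $\alpha>(d+1)/2$ and independent of $l$. Since
$c^2L^2=\sum_{l\ge1}\la^{2l-2}L^{2l}$, dominated convergence yields
\[
 \delta_n\le C\sum_{l\ge1}\la_0^{2l-2}\int\|(1-\Pi_n)wS_rL^{2l}w\|_1dr\longrightarrow0 .
\]
The same factorization, applied to $L=L^{1/2}L^{1/2}$, gives $\|1_QL\|_1\le C$. Summing over cubes
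proves Condition A for $\alpha>d$.

Let $\dim\HS<\infty$. By the limiting absorption principle~\cite{Ag}, the compact operators
$w^{1/2}(h_0-z)^{-1}w^{1/2}$ are locally H\"older continuous in norm up to the real axis, from either
side, away from the finitely many thresholds $\ep_k$. For a perturbation $w^{1/2}bw^{1/2}$ with $b$
bounded, smooth scattering theory~\cite[Ch.~4]{Ya} then gives completeness of $\Omega_\pm$.
\end{proof}

We shall use the stationary formula for finite rank perturbations~\cite[Ch.~6]{Ya}. Let
$h=h'+{\sf gDg}^*$, where $\sf g$ is defined on a finite dimensional space and ${\sf D}={\sf D}^*$.
For almost every $E$ the scattering matrix of the pair $(h,h')$ is
\begin{equation}\label{stat}
 1-2\pi i\,{\sf g}(E)\,{\sf D}\bigl(1+{\sf g}^*(h'-E-i0)^{-1}{\sf g}\,{\sf D}\bigr)^{-1}{\sf g}(E)^* .
\end{equation}
Here ${\sf g}(E)$ is $\sf g$ followed by evaluation at $E$ in the energy representation of the
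absolutely continuous part of $h'$.

\begin{theorem}\label{sharp}
{\rm(a)} Let $\HS=\mathbb C$ and $V=d\Gamma(v)$. If $v=\langle x\rangle^{-(d+1)/2}$, then
$\ip\Phi{U(t/\la^2)\Phi}\to0$ for every $t>0$, whatever the real numbers $M_\la$. The same holds for
some operator $v\ge0$ whose nonzero eigenvalues form any prescribed positive sequence
$(\mu_m)\in\ell^2\setminus\ell^1$. In these cases there is no limit that is weakly continuous at
$t=0$.

{\rm(b)} There is an interaction~(\ref{sep}), with form factors of disjoint energy supports and an
infinitely degenerate level of $H_S$, for which $\sS$ is not isometric. For it~(\ref{strong}) fails.
\end{theorem}

\begin{proof}
(a) In the second case take $v=\sum_m\mu_m\kb{f_m}{f_m}$, where $f_m$ lies in the $m$th partial wave
and $f_m(E)=\mu_m^{-1/2}1_{(0,\mu_m)}(E)$. In both cases $vL$ is Hilbert--Schmidt, so $U(t)$ is
defined. Moreover $v$ commutes with $\Pi_n$, and its restriction to $\Pi_n\Ho$ satisfies Condition A.
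The evolution is a tensor product of the evolutions built on $\Pi_n\Ho$ and $(1-\Pi_n)\Ho$. Apply
Theorem~\ref{main} and~(\ref{hp}) to the first factor. This gives
\[
 \limsup_{\la\to0}|\ip\Phi{U(t/\la^2)\Phi}|\le
 \exp\Bigl(-\frac t{4\pi}\int_0^\infty e^{-\beta E}\|(\sS(E)-1)\Pi_n\|_2^2\,dE\Bigr).
\]
It remains to see that the integral tends to infinity with $n$.

For the potential $\langle x\rangle^{-\alpha}$, $\alpha>1$, Birman and Yafaev~\cite{BY} proved that
the $m$th singular value of $\sS(E)-1$ is asymptotic to a positive multiple of
$m^{-(\alpha-1)/(d-1)}$. For $\alpha=(d+1)/2$ this is $m^{-1/2}$, so $\|\sS(E)-1\|_2=\infty$.

In the second case put $\zeta(z)=\int_0^1(x-z)^{-1}dx$. By~(\ref{stat}), on the $m$th partial wave
and for $0<E<\mu_m$,
\[
 \sS(E)-1=-2\pi i\,\bigl(1+\zeta(E/\mu_m+i0)\bigr)^{-1}.
\]
This wave contributes at least a fixed positive multiple of $\mu_m$, and $\sum\mu_m=\infty$.

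(b) Let $H_1$ be multiplication by $E$ on $L^2(0,3)$, and let $g_0=1_{(0,1)}$, $g_1=1_{(2,3)}$. Let
$\HS={\mathbb C}u_0\oplus L^2(0,6)$ and $H_S=0\oplus2$. Put $D=x+\kb{u_0}{u_1}$, where $x$ is
multiplication by the variable on $L^2(0,6)$ and $u_1$ is the constant function $1$. With
$\phi_a=u_a\otimes g_a$ we have
\[
 h=h'+\kb{\phi_0}{\phi_1}+\kb{\phi_1}{\phi_0},\qquad
 h'=h_0+x\otimes(\kb{g_0}{g_1}+\kb{g_1}{g_0}).
\]
Let $m_a(z)=\ip{\phi_a}{(h'-z)^{-1}\phi_a}$ and $\zeta_a(z)=\ip{g_a}{(H_1+2-z)^{-1}g_a}$. The resolvent
identity gives
\[
 m_1=\int_0^6\frac{\zeta_1\,dx}{1-x^2\zeta_0\zeta_1}.
\]
For $0<E<1$ we have $\zeta_a(E)\ge1/5$, so the pole of the integrand lies in $(0,6)$. Hence
${\rm Im}\,m_1(E+i0)=\frac\pi2(\zeta_1/\zeta_0)^{1/2}>0$. Also ${\rm Im}\,m_0(E+i0)=\pi$.

At these energies ${\mathfrak g}_E$ is one dimensional and belongs to the channel $u_0\otimes\Ho$.
This channel reduces $h'$ and $h_0$, and the two operators agree on it. So $\sS(E)$ is the
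corresponding diagonal entry of~(\ref{stat}), namely
$(1-\overline{m_0}\,m_1)/(1-m_0m_1)$. Its modulus is less than one, because
\[
 |1-m_0m_1|^2-|1-\overline{m_0}\,m_1|^2=4\,{\rm Im}\,m_0\,{\rm Im}\,m_1>0 .\qedhere
\]
\end{proof}

In example (b) the system captures gas particles permanently, and the master space contains no state
describing a captured particle.

\section{Conclusions}

For an $N$-level system, the quantum stochastic equation of~\cite{APV} is the strong limit of the
Hamiltonian evolution at every coupling and for all rescaled times. It extends, in the
form~(\ref{qsde}), to arbitrary form factors, to all trace class interactions and to all potentials
decaying with an exponent $\alpha>(d+1)/2$, $d\ge3$. For a general system with pure point spectrum, the
only obstruction to strong convergence is a loss of probability in one-particle scattering.

We have not obtained a rate of convergence. Unbounded interactions, a system Hamiltonian with
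continuous spectrum, and a gas containing a condensate are also outside the scope of the proof.

\appendix
\section{Explicit Coefficients}

We compare~(\ref{qsde}) with the equation of~\cite[Sec.~7]{APV}. Let $\dim\HS<\infty$ and let $V$ be
given by~(\ref{sep}). Then $V_1={\sf gDg}^*$, where
\[
 {\sf g}(u_0,u_1)=u_0\otimes g_0+u_1\otimes g_1,\qquad
 {\sf D}=\begin{pmatrix}0&D\\D^*&0\end{pmatrix}.
\]
Put $\gamma(z)=-i\,{\sf g}^*(h_0-z)^{-1}{\sf g}$. The resolvent identity gives
\[
 (1+i\gamma(z){\sf D})\bigl(1-{\sf g}^*(h-z)^{-1}{\sf g}\,{\sf D}\bigr)=1 .
\]
Up to constants, the entries of both factors are Borel transforms of finite measures. They have
finite boundary values almost everywhere. So, at any coupling,
\[
 R(E)=-i{\sf D}\,(1+i\gamma(E+i0){\sf D})^{-1}
\]
exists for almost every $E$. By~(\ref{stat}), $\sS(E)-1=2\pi\,{\sf g}(E)R(E){\sf g}(E)^*$.

To a function $X(E)$ with values in the operators on $\HS$ we associate the matrix
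\[
 X_{\om,\om'}(E)=\sum_{k,m:\ \ep_k+\om=\ep_m+\om'}P_kX(E+\ep_k+\om)P_m ,\qquad\om,\om'\in\Omega.
\]
This correspondence preserves products and the identity. Let $R^{a,b}$ be the four blocks of $R$. By
the definition of $\bS$, the part of $\bS-1$ that maps $\HS\otimes K_{\om'}$ to $\HS\otimes K_\om$ is
left multiplication by
\[
 2\pi\sum_{a,b}R^{a,b}_{\om,\om'}(E)\otimes\kb{g_a(E+\om)}{g_b(E+\om')}.
\]
The coefficients $\bL_+$ and $\bL_-^*$ come from the cases $\om'=0$ and $\om=0$, with a factor
$L(E)$. By~(\ref{ST}) and~(\ref{drift}),
\[
 \Gamma=-\sum_{a,b}\int R^{a,b}_{0,0}(E)\,\ip{g_b(E)}{L(E)^2g_a(E)}\,dE .
\]

Suppose now that $g_0$ and $g_1$ have disjoint energy supports. Then
$\gamma={\rm diag}(\gamma_0,\gamma_1)$, and $1-i\gamma{\sf D}$ is conjugate to $1+i\gamma{\sf D}$ by
${\rm diag}(1,-1)$. Their product is
\[
 {\rm diag}(1+T_0,1+T_1),\qquad T_0=\gamma_0D\gamma_1D^*,\quad T_1=\gamma_1D^*\gamma_0D .
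\]
So $1+T_0$ and $1+T_1$ are invertible for almost every $E$, and
\begin{align*}
 R^{0,1}&=-iD(1+T_1)^{-1},& R^{0,0}&=-D(1+T_1)^{-1}\gamma_1D^*,\\
 R^{1,0}&=-iD^*(1+T_0)^{-1},& R^{1,1}&=-D^*(1+T_0)^{-1}\gamma_0D .
\end{align*}
The associated matrices are the operators $T^a_{\om,\om'}(E)$ and $R^{a,b}_{\om,\om'}(E)$
of~\cite{APV}. The formulas of that paper thus remain valid when the Neumann series diverges. For
$\HS=\mathbb C$ this happens at every energy where $|D|^2|\gamma_0\gamma_1|\ge1$.

\end{document}
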